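\documentclass[12pt]{article}

\usepackage{amssymb,latexsym}
\usepackage[centertags]{amsmath}

\numberwithin{equation}{section}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\operatorname{Area}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newenvironment{pf}[1]{\medskip\par\noindent{\em Proof of #1: }}%
{\hfill $\Box$\par\medskip}

\begin{document}

\title{A short proof of the sharp area bound \\
for the sign of Laplace eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a Laplace eigenfunction with eigenvalue $\la$ on a closed surface,
and a disc centered at one of its zeros. Nazarov, Polterovich and Sodin
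proved that the function is positive on a portion of the disc of order
at least $(\log\la)^{-1}(\log\log\la)^{-1/2}$. We give a short
self-contained proof, which also removes the double logarithm and so
reaches the optimal order $(\log\la)^{-1}$. The main step is a
differential inequality for the circular means of $\log^2(1+|H|^2)$,
where $H$ is holomorphic. No quasiconformal mappings are used.
\end{abstract}

\section{Introduction and main result}\label{sect1}

Let $S$ be a closed connected surface with a $C^\infty$ Riemannian
metric $g$, and let $f\not\equiv0$ be a real solution of
$$
\Delta_g f+\la f=0\,.
$$
How small a part of a metric disc $D$ can the set $S_+=\{f>0\}$ occupy?
Here all metric discs have radii below the injectivity radius, and
$\frac12D$ is the concentric disc of half the radius.

For real analytic $g$, Donnelly and Fefferman \cite{DF} showed that
$S_+$ fills a definite portion of any fixed disc once $\la$ is large.
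Nazarov, Polterovich and Sodin, building on work of Nadirashvili
\cite{N}, treated smooth metrics and discs of all sizes. Their main
theorem \cite[Theorem~1.4]{NPS} says that if $\la\ge3$ and $S_+$ meets
$\frac12D$, then
\begin{equation}\label{eqNPS}
\frac{\A(S_+\cap D)}{\A(D)}\ge
\frac{a}{\log\la\cdot\sqrt{\log\log\la}}\,.
\end{equation}
They also found spherical harmonics for which this ratio is
$O(1/\log\la)$ \cite[Theorem~1.5]{NPS}. They obtained the matching lower
bound for discs of radius less than $(\la\log\log\la)^{-1/2}$, and
expected the double logarithm to be unnecessary in general. We prove
\eqref{eqNPS} in this stronger form.

\begin{thm}\label{thmmain}
Let $f$ be an eigenfunction on $(S,g)$ with eigenvalue $\la\ge3$, and
let $D$ be a metric disc such that $S_+\cap\frac12D\ne\varnothing$. Then
$$
\frac{\A(S_+\cap D)}{\A(D)}\ge\frac{a}{\log\la}\,,
$$
where $a>0$ depends only on $(S,g)$.
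\end{thm}

As in \cite{NPS}, we work on discs of radius $\sim1/\sqrt\la$ and
compare $f$ with a function on the unit disc $\D$. The proof has three
ingredients. The first is a new proof of a known estimate. The other two
are existing tools, each of which replaces a longer part of \cite{NPS}.

\medskip\noindent{\sc An inequality on one circle.}
Let $H$ be holomorphic in $\D$ with $H(0)=0$, and let $\sup|H|$ grow at
most $e^\beta$ times from $\frac12\D$ to $\D$. Then the preimage of a
sector under $H$ has area at least $c/\log\beta$. For a half-plane this
is essentially \cite[Theorem~2.2]{NPS}, and for all sectors it is due to
Nazarov and Sodin \cite[Theorem~1.5]{NS}. Both proofs control the
oscillation of $\arg H$ by an inequality of Gelfond, cut the disc into
$\sim\log\beta$ annuli, and factor out the zeros of $H$ to treat each
annulus. We use instead one integration by parts on a circle, followed
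by Chebyshev's inequality. The idea of a differential inequality for
$L^2$-means on circles is Carleman's \cite{C1}. The integration by parts
is in the spirit of Ahlfors' covering theorems \cite{A1}. It expresses a
fact that also underlies \cite{NPS}: a curve cannot wind around the
origin without crossing the sector.

\medskip\noindent{\sc The similarity principle.}
In \cite{NPS}, the eigenfunction is made harmonic by a quasiconformal
change of variable. This calls for the measurable Riemann mapping theorem
and the distortion theorems of Mori and Astala, and it produces the double
logarithm. We keep the variable and write $f=\operatorname{Re}(e^sH)$
with $H$ holomorphic and $|s|\le\frac12$. Then $f>0$ wherever
$|\arg H|<\frac\pi4$, and no area is distorted. The representation is the
similarity principle of Carleman, Bers and Vekua \cite{C2,V}. Kenig,
Silvestre and Wang \cite{KSW} applied it in nearly the same way to
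Landis' conjecture.

\medskip\noindent{\sc A crude growth bound.}
Since only $\log\beta$ matters, any bound for $\beta$ by a power of $\la$
will do. The sharp bound $\beta\le a\sqrt\la$ of \cite{DF}, which is
reproved in \cite[Section~4]{NPS}, is therefore not needed. An inequality
of Dong \cite{Dong} gives $\beta\le a\la^2$ in a few lines, and we include
its proof.

\medskip\noindent{\sc Organization of the paper.}
Sections~\ref{sect2}, \ref{sect3} and \ref{sect4} supply the three
ingredients in this order. Section~\ref{sect5} combines them by the usual
covering argument, and Section~\ref{sect6} contains remarks. The proofs
quote only textbook facts.

\medskip\noindent{\sc Convention.}
The letters $c,c_1,\dots$ stand for positive absolute constants, and
$a,a_1,\dots$ for positive constants determined by $(S,g)$. Those without
an index may change from one occurrence to the next.


\section{The area estimate for holomorphic functions}\label{sect2}

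Let $\Sigma=\{w\ne0\colon|\arg w|<\frac\pi4\}$.

\begin{thm}\label{thmhol}
Let $H\not\equiv0$ be holomorphic in $\D$ with $H(0)=0$. Suppose that
$\sup_\D|H|\le e^\beta\sup_{\frac12\D}|H|$, where $\beta\ge2$. Then
$$
\A(\{H\in\Sigma\}\cap r\D)\ge\frac{c\,r^2}{\log\beta}\,,
\qquad 0<r\le1\,.
$$
\end{thm}

Fix $r$ and write $z=re^{t-2+i\theta}$, $t<2$. In this section,
$\nabla$ and $\Delta$ refer to the conformal coordinates $(t,\theta)$,
and $\mean{\,\cdot\,}$ is the mean over $\theta$ on the circle with a
given $t$. Put
$$
v=\log(1+|H|^2)\,,\qquad I(t)=\mean{v^2}\,,\qquad
\ell(t)=\mean{\mathbf 1_{\{H\in\Sigma\}}}\,.
$$
The function $v$ is smooth, non-negative and subharmonic. Hence
\begin{equation}\label{eqconvex}
I''=\mean{\Delta(v^2)}\ge2\mean{|\nabla v|^2}\,.
\end{equation}
Thus $I$ is positive and convex. It tends to $0$ as $t\to-\infty$, so
$I'>0$.

\begin{lemma}\label{lemcircle}
On every circle free of zeros of $H$,
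$$
(I')^2\le c_1I''\left(1+\ell I+\ell\sqrt{II''}\right).
$$
\end{lemma}

We first show how the theorem follows.

\begin{pf}{Theorem~\ref{thmhol}}
Consider the non-negative functions
$$
X=\frac{II''}{(I')^2}=1-\left(\frac I{I'}\right)',\qquad
Y=\frac{I'}I=(\log I)'\,.
$$
After division by $(I')^2$, the lemma reads
\begin{equation}\label{eqXY}
1\le c_1X\left(\frac1I+\ell+\ell\,Y\sqrt X\right).
\end{equation}
We shall bound the integrals of $X$ and $Y$ over $[0,1]$.

Let $L=\max(2,40c_1)$. Multiplying $H$ by a positive number affects
neither the hypothesis nor the conclusion, so we may assume that
$I(0)=L^2$. Let $m(t)$ be the maximum of $\log|H|$ on the circle $t$.
Since $v$ is majorized by its Poisson integral,
$$
2m(-1)\le\max_\theta v(-1,\theta)\le\frac{e+1}{e-1}\sqrt{I(0)}\,,
\qquad\text{whence}\qquad m(-1)\le2L\,.
$$

By the Schwarz lemma, $m(-1-2L)\le0$, and so $I(-1-2L)\le1$. Convexity
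gives $I'(0)\ge(L^2-1)/(2L+1)\ge L/4$. Therefore
\begin{equation}\label{eqX}
\int_0^1X\,dt\le1+\frac{I(0)}{I'(0)}\le5L\,.
\end{equation}

By Hadamard's three circles theorem, $m$ is convex in $\log|z|$, so its
slope is at most $\beta/\log2$ for $|z|<\frac12$. Hence
$m(1)\le2L+3\beta$, and $v\le1+4L+6\beta\le6L\beta$ on the circle $t=1$.
Therefore
\begin{equation}\label{eqY}
\int_0^1Y\,dt=\log\frac{I(1)}{I(0)}\le2\log(6\beta)\le8\log\beta\,.
\end{equation}

By \eqref{eqX}, \eqref{eqY} and Chebyshev's inequality, both $X\le20L$
and $Y\le32\log\beta$ hold on a subset of $[0,1]$ of measure at least
$\frac12$. Remove from it the finitely many $t$ whose circles contain
zeros of $H$. For the remaining $t$ we have $I\ge L^2$, so that
$c_1X/I\le20c_1/L\le\frac12$. Now \eqref{eqXY} gives
$$
\tfrac12\le20c_1L\left(1+32\sqrt{20L}\,\log\beta\right)\ell(t)\,,
$$
that is, $\ell(t)\ge c/\log\beta$. It remains to note that the area in
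question is at least $2\pi r^2e^{-4}\int_0^1\ell\,dt$.
\end{pf}

\begin{pf}{Lemma~\ref{lemcircle}}
Fix once and for all a smooth $2\pi$-periodic real function $k$ such that
$k'=1$ outside $(-\frac\pi4,\frac\pi4)+2\pi\Z$. Let $\alpha=\arg H$. Then
$k(\alpha)$ is smooth and single-valued on our circle, and $1-k'(\alpha)$
vanishes unless $H\in\Sigma$.

The Cauchy--Riemann equation $\partial_t\log|H|=\alpha_\theta$ gives
$$
vv_t=\Phi(v)\,\alpha_\theta\,,\qquad\text{where}\quad
\Phi(v)=2v(1-e^{-v})\,.
$$
Note that $0\le\Phi'\le4$ on $[0,\infty)$. Integrating by parts, we get
$$
\mean{k'(\alpha)\,vv_t}=\mean{\Phi(v)\,\partial_\theta k(\alpha)}
=-\mean{k(\alpha)\,\Phi'(v)\,v_\theta}\,.
$$
Consequently,
$$
\tfrac12I'=\mean{vv_t}
=\mean{(1-k'(\alpha))\,vv_t}-\mean{k(\alpha)\,\Phi'(v)\,v_\theta}\,.
$$
The first mean on the right involves only the part of the circle where
$H\in\Sigma$. The second contains no unbounded factor besides $v_\theta$.
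So the Cauchy--Schwarz inequality and \eqref{eqconvex} yield
$$
I'\le c\left(\sqrt\ell\,\max_\theta v+1\right)\sqrt{I''}\,.
$$
We square this and insert the bound
$$
\max_\theta v^2\le I+\int_0^{2\pi}|2vv_\theta|\,d\theta
\le I+4\pi\sqrt{II''}\,,
$$
which again uses \eqref{eqconvex}. The lemma follows.
\end{pf}


\section{From Schr\"odinger's equation to holomorphic functions}
\label{sect3}

Let $F$ be a bounded real solution of
\begin{equation}\label{eqschr}
\Delta F+pF=0\quad\text{in }2\D\,,
\end{equation}
where $p$ is smooth and real, $|p|\le\eps_0$, and $\eps_0\le1$ is a small
absolute constant chosen below. The interior gradient estimate for
Poisson's equation \cite[Theorem~3.9]{GT} gives
\begin{equation}\label{eqgrad}
\sup_{\rho\D}|\nabla F|\le\frac c\rho\,\sup_{2\rho\D}|F|\,,
\qquad0<\rho\le1\,.
\end{equation}

\begin{thm}\label{thmschr}
Suppose that $F\not\equiv0$, $F(0)=0$, and
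$\sup_{2\D}|F|\le e^\beta\sup_{\frac12\D}|F|$, where $\beta\ge2$. Then
$$
\A(\{F>0\}\cap r\D)\ge\frac{c\,r^2}{\log\beta}\,,\qquad0<r\le1\,.
$$
\end{thm}

The following lemma reduces this to Theorem~\ref{thmhol}. The functions
$\varphi$ and $V$ in its proof appear also in \cite[Section~3]{NPS}.

\begin{lemma}\label{lemsim}
If $F(0)=0$, then $F=\operatorname{Re}(e^sH)$ in $\D$, where
$|s|\le\frac12$ and $H$ is a holomorphic function with $H(0)=0$ and
$\sup_\D|H|\le c\sup_{2\D}|F|$.
\end{lemma}

\begin{pf}{Lemma~\ref{lemsim}}
On the space of $C^1$-functions in $2\D$ that are bounded together with
their gradient, the operator
$$
Tu(z)=\frac1{2\pi}\iint_{2\D}\log\frac1{|z-\zeta|}\,
p(\zeta)u(\zeta)\,d\A(\zeta)
$$
has norm at most $c\eps_0$. Choose $\eps_0$ so small that
$\varphi=1+T1+T^21+\dots$ converges and satisfies
$\frac12\le\varphi\le2$ and $|\nabla\varphi|\le\frac14$. Since
$\varphi=1+T\varphi$, this function solves \eqref{eqschr}, and hence is
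smooth.

The field $\varphi\nabla F-F\nabla\varphi$ has zero divergence. So there
is a real function $V$ with $V(0)=0$ and
$$
\db V=i(\varphi\,\db F-F\,\db\varphi)\,,\qquad
\db=\tfrac12(\partial_x+i\partial_y)\,.
$$
Put $W=F+iV/\varphi$. Then $W(0)=0$, and
$\sup_\D|W|\le c\sup_{2\D}|F|$ by \eqref{eqgrad}. Moreover,
$$
\db W=\db F-\frac{\varphi\,\db F-F\,\db\varphi}{\varphi}
-\frac{iV\,\db\varphi}{\varphi^2}
=\frac{\db\varphi}{\varphi}\,\overline W\,.
$$
Thus $\db W=\mu W$ with a measurable $\mu$ such that $|\mu|\le\frac14$
(set $\mu=0$ where $W=0$). The Cauchy transform
$$
s(z)=\frac1\pi\iint_\D\frac{\mu(\zeta)}{z-\zeta}\,d\A(\zeta)
$$
is continuous, has square integrable first derivatives, and satisfies
$\db s=\mu$ in $\D$ \cite[Chapter~V]{A2}. Also,
$|s|\le2\sup|\mu|\le\frac12$. For $H=e^{-s}W$ we get $\db H=0$ in the weak
sense, so $H$ is holomorphic in $\D$ by Weyl's lemma.
\end{pf}

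\begin{pf}{Theorem~\ref{thmschr}}
Take $H$ from the lemma. Since $|F|\le e^{1/2}|H|$, Theorem~\ref{thmhol}
applies to $H$ with $\beta+c$ in place of $\beta$. Since
$\frac\pi4+\frac12<\frac\pi2$, we have $\{H\in\Sigma\}\subset\{F>0\}$.
\end{pf}


\section{The growth estimate}\label{sect4}

We return to the eigenfunction $f$, with $\la\ge3$. Following Dong
\cite{Dong}, put
$$
Q=|\nabla f|^2+\tfrac12\la f^2\,.
$$

\begin{thm}\label{thmgrowth}
For every non-empty open set $U\subset S$,
$$
\max_SQ\le e^{a\la/\A(U)}\,\sup_UQ\,.
$$
\end{thm}

\begin{pf}{Theorem~\ref{thmgrowth}}
Normalize $f$ so that $\max_SQ=1$. Write
$\operatorname{Hess}f=B-\frac12\la fg$, so that $B$ is trace-free, and let
$K$ be the Gauss curvature. Bochner's formula
$\frac12\Delta_g|\nabla f|^2=|\operatorname{Hess}f|^2+(K-\la)|\nabla f|^2$
and direct differentiation give
$$
\Delta_gQ=2|B|^2+(2K-\la)|\nabla f|^2\,,\qquad\nabla Q=2B\nabla f\,.
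$$
In dimension two, $|B\xi|^2=\frac12|B|^2|\xi|^2$ for every vector $\xi$.
Hence $|\nabla Q|^2\le2|B|^2Q$. For $w=\log(Q+\eps)$, $\eps>0$, we obtain
Dong's inequality
\begin{equation}\label{eqdong}
\Delta_gw=\frac{\Delta_gQ}{Q+\eps}-\frac{|\nabla Q|^2}{(Q+\eps)^2}
\ge\frac{(2K-\la)|\nabla f|^2}{Q+\eps}\ge-a\la\,.
\end{equation}

The closed connected surface $S$ has a Green function $G\ge0$ with
$\int_SG(x,\cdot)\,d\A\le a$ such that, for every smooth $w$,
$$
w(x)=\frac1{\A(S)}\int_Sw\,d\A-\int_SG(x,\cdot)\,\Delta_gw\,d\A
$$
(see \cite[Chapter~4]{Aubin}; adding a constant to $G$ makes it
non-negative and preserves the formula). Take for $x$ a maximum point of
$Q$. Then $w(x)\ge0$, and \eqref{eqdong} yields
$$
-a\la\le\int_Sw\,d\A\le
\A(U)\log\Bigl(\sup_UQ+\eps\Bigr)+\A(S)\log(1+\eps)\,.
$$
Now let $\eps\to0$.
\end{pf}


\section{Proof of Theorem~\ref{thmmain}}\label{sect5}

Write $D(x,\rho)$ for the open metric disc with center $x$ and radius
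$\rho$. By compactness of $S$, its area is comparable to $\rho^2$, with
constants depending only on $(S,g)$.

\begin{lemma}\label{lemsmall}
If $f(x)=0$ and $\rho\le\sqrt{\eps_0/\la}$, then
$$
\A(S_+\cap D(x,\rho))\ge\frac{a\rho^2}{\log\la}\,.
$$
\end{lemma}

\begin{pf}{Lemma~\ref{lemsmall}}
Cover $S$ by finitely many isothermal charts. Translating and dilating
them, we find $a_1\ge1$ such that every $x\in S$ is the center of a chart
$\psi\colon2\D\to S$ with
$$
\psi(0)=x\,,\qquad\psi^*g=q\,|dz|^2\,,\qquad a_1^{-2}\le q\le a_1^2\,.
$$
Put $\delta=a_1^{-1}\sqrt{\eps_0/\la}$ and $F(z)=f(\psi(\delta z))$. Then
$F$ solves \eqref{eqschr} with $p(z)=\la\delta^2q(\delta z)$, and
$$
a_1^{-4}\eps_0\le p\le\eps_0\,,\qquad
Q(\psi(\delta z))=\la\left(\frac{|\nabla F|^2}{p}+\frac{F^2}2\right).
$$
The set $U=\psi(\frac\delta4\D)$ has area at least $a/\la$. By
Theorem~\ref{thmgrowth} and \eqref{eqgrad},
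$$
\frac\la2\sup_{2\D}F^2\le\max_SQ\le e^{a\la^2}\sup_UQ
\le a\la\,e^{a\la^2}\sup_{\frac12\D}F^2\,.
$$
So $F\not\equiv0$, and Theorem~\ref{thmschr} applies with $\beta=a\la^2$.
Use it with $r=\rho/(a_1\delta)\le1$. The map $z\mapsto\psi(\delta z)$
sends $r\D$ into $D(x,\rho)$ and multiplies areas by at least
$a_1^{-2}\delta^2$. The lemma follows.
\end{pf}

We also need the well-known density of the nodal set (cf.\ \cite{Br}).

\begin{lemma}\label{lemdense}
There is $a_2\ge1$ such that $f$ has a zero in every closed metric disc
of radius $\rho\ge a_2/\sqrt\la$.
\end{lemma}

\begin{pf}{Lemma~\ref{lemdense}}
Suppose that $f$ has no zero in the closure of $D(x,\rho)$. Put
$\eta=\max(\rho-\operatorname{dist}(x,\cdot),0)$, and test the equation
against $\eta^2/f$:
$$
\la\int\eta^2=\int\nabla f\cdot\nabla\frac{\eta^2}f
=\int\left(|\nabla\eta|^2-\Bigl|\nabla\eta-\frac\eta f\nabla f\Bigr|^2\right)
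\le\A(D(x,\rho))\,.
$$
The left-hand side is at least $\frac14\la\rho^2\A(D(x,\frac\rho2))$.
Hence $\la\rho^2\le a$.
\end{pf}

\begin{pf}{Theorem~\ref{thmmain}}
Let $R$ be the radius of $D$. If $f$ has no zero in $\frac12D$, then it is
positive on all of $\frac12D$, and we are done. Otherwise, put
$\rho=\min(R/4,\,a_2/\sqrt\la)$. We claim that $D$ contains at least
$a(R/\rho)^2$ disjoint discs of radius $\rho$ centered at zeros of $f$.

If $\rho=R/4$, one disc centered at a zero in $\frac12D$ suffices. If
$\rho<R/4$, take a maximal $4\rho$-separated set $\{x_j\}$ in $\frac12D$.
The discs $D(x_j,4\rho)$ cover $\frac12D$, so their number is at least
$a(R/\rho)^2$. The discs $D(x_j,2\rho)$ are disjoint and lie in $D$. By
Lemma~\ref{lemdense}, each of them contains a disc of radius $\rho$
centered at a zero. This proves the claim.

Shrink these discs to the radius $\rho\sqrt{\eps_0}/a_2$, apply
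Lemma~\ref{lemsmall} to each, and add up. We get
$\A(S_+\cap D)\ge aR^2/\log\la$, as required.
\end{pf}


\section{Discussion and questions}\label{sect6}

\subsection{Is a smooth change of variable needed?}

In \cite[Section~7.1]{NPS} it is asked whether the quasiconformal change
of variable can be chosen bi-Lipschitz, since that would remove the double
logarithm. We bypass this question and do not answer it. The cost of
keeping the variable is only that a half-plane is replaced by a smaller
sector. In particular, Theorem~\ref{thmschr} can also be deduced from
Lemma~\ref{lemsim} and the theorem of Nazarov and Sodin \cite{NS}. We are
not aware of an earlier use of this combination.

\subsection{Other sectors}

With a different function $k$, the proof of Theorem~\ref{thmhol} works for
any fixed sector with vertex at the origin. The constant then depends on
the opening. We have not tried to recover the linear dependence on the
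opening proved in \cite{NS}.

\subsection{Higher dimensions}

For harmonic functions in a Euclidean ball of dimension $n\ge3$ that
vanish at the center, Wang \cite{W} recently obtained the sharp lower bound
$c_n(\log\beta)^{1-n}$ for the volume of the positivity set. His proof
uses a decomposition into frequency layers and does not treat variable
coefficients. Our proof relies on the conjugate function and so is
two-dimensional. Does Lemma~\ref{lemcircle} have a counterpart on spheres?


\end{document}
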